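\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsfonts}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{assu}[thm]{Assumption}

\newcommand{\Pic}{\operatorname{Pic}}
\newcommand{\OO}{{\mathcal O}}
\newcommand{\LL}{{\mathcal L}}
\newcommand{\NN}{{\mathcal N}}
\newcommand{\RR}{{\mathcal R}}
\newcommand{\Po}{{\mathcal P}}
\newcommand{\pp}{{\mathbb P}}
\newcommand{\K}{{\mathbb K}}
\newcommand{\C}{{\mathbb C}}
\newcommand{\Z}{{\mathbb Z}}
\newcommand{\Ql}{\overline{\mathbb Q}_\ell}
\newcommand{\Fp}{\overline{\mathbb F}_p}

\title{Surfaces with $\chi=1$ and $q\ge 3$ in positive characteristic}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}

\begin{abstract}
We extend the classification of complex surfaces of general type with
$p_g=q=3$ to every characteristic $p>0$. More generally, we treat all minimal
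surfaces of general type with $\chi=1$ whose Albanese variety has dimension at
least $3$. The complex list remains complete if and only if $p\ge 7$. The
additional surfaces are inseparable double covers of a product of curves for
$p=2$, and fibrations in rational curves of arithmetic genus $2$ for
$p=2,3,5$. We make no assumption of liftability, separability or ordinarity.
\smallskip

\noindent 2020 Mathematics Subject Classification: 14J29, 14G17.
\end{abstract}
\maketitle

\section{Introduction}
Let $X$ be a smooth minimal surface of general type over an algebraically
closed field, and let $q$ be the dimension of its Albanese variety. In every
characteristic one has $\chi:=\chi(\OO_X)\ge 1$ (\cite{GSZ}). Over $\C$ the
surfaces with $\chi=1$ and $q\ge 3$ are known. One has $q\le 4$, and $q=4$ only
for products of two curves of genus $2$ (\cite{De}, \cite{Be}). For $q=3$,
Hacon and Pardini \cite{HP} and Pirola \cite{Pi}, completing \cite{CCM}, showed
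that $X$ is the symmetric square of a curve of genus $3$ or the quotient of a
product of curves of genera $2$ and $3$ by a free involution. Still over $\C$,
this has been extended to higher dimension (\cite{JLT}) and along the line
$p_g=2q-3$ (see \cite{DL}). In characteristic $p>0$ the closest result we know
is due to Wang \cite{Wa}, and concerns $q=4$. He shows that $X$ is a product,
assuming that $p\ge 11$, that $X$ lifts to $W_2(k)$, that the Albanese map is
generically finite and separable, and that the Picard variety has no
supersingular factor.

Here we treat all $p>0$ and all $q\ge 3$, with no further hypothesis (Theorem
\ref{main}). For $p\ge 7$ the answer is the same as over $\C$. For each of
$p=2,3,5$ there are uniruled surfaces with $p_g=q=3$, and for $p=2$ there are
also inseparable analogues of the free quotients. The surfaces of maximal
Albanese dimension are listed explicitly. The uniruled ones are characterized
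by their Albanese fibration and satisfy the sharp bound $q\le 6$; we do not
enumerate their families.

The proof in \cite{HP} rests on Hodge theory and generic vanishing, which are
not available here (cf. \cite{Fi}). If $X$ has a pencil of genus $>1$, we use a
slope inequality to reduce to fibres of genus $2$. Otherwise $\ell$-adic
cohomology gives $K_X^2\le 7$. In that range we show that $K_X^2\ge 2q$, with
equality only for theta divisors. The hardest step is to exclude $K_X^2=7$,
because the linearity theorem of Pink and Roessler \cite{PR} does not apply to
supersingular abelian varieties. We prove that the Albanese map of such a
surface would have so many deformations that one of them is either defined in
characteristic $0$ or within reach of \cite{PR}.
\bigskip

\paragraph{{\bf Notations and conventions}}
The ground field $k$ is algebraically closed of characteristic $p>0$. Betti
numbers are $\ell$-adic, $\ell\ne p$. We write $K$ for $K_X$,
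$a\colon X\to A$ for the Albanese map, and $\hat A=\Pic^0(X)_{\rm red}$. Thus
$b_1=2q$ and $q\le h^1(\OO_X)$. An {\em irrational pencil of genus $b>0$} is a
fibration $f\colon X\to B$ onto a smooth curve of genus $b$.

The general fibre of a fibration is integral and unibranch, but it may be
singular. If its arithmetic and geometric genera are $g$ and $\gamma$, then
$p-1$ divides $2(g-\gamma)$ (\cite{Ta}). A map to an abelian variety that
contracts one fibre contracts all of them. Hence, if the base has genus
$b\ge0$:
\begin{itemize}
\item[$(*)$] the geometric genera of the components of any fibre add up to at
least $q-b$, and a class in $H^1(X,\Ql)$ that vanishes on a general fibre comes
from the base.
\end{itemize}

\section{The classification theorem}
Unless stated otherwise, we work under the following hypothesis.
\begin{assu}\label{assu}
$X$ is a smooth minimal projective surface of general type over $k$ with
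$\chi=1$ and $q\ge 3$.
\end{assu}
Apart from products of two curves of genus $2$, we have the following examples.
\medskip

\noindent{\bf Example 1.} The symmetric square of a smooth curve of genus $3$
has $K^2=6$. It maps onto the theta divisor of the Jacobian, contracting at
most a $(-2)$-curve, so $p_g=h^1(\OO_X)=q=3$.
\medskip

\noindent{\bf Example 2.} Take a curve $C_1$ of genus $2$ with an involution
$\sigma_1$ with elliptic quotient, and a curve $C_2$ of genus $3$ with a free
involution $\sigma_2$. Then $X=(C_1\times C_2)/(\sigma_1\times\sigma_2)$ has
$K^2=8$, $\chi=1$ and $q=3$. The projection to $C_2/\sigma_2$ gives
$h^1(\OO_X)=2+\dim H^1(\OO_{C_1})^{\sigma_1}$. This equals $3$, since
$\sigma_1$ is not the hyperelliptic involution and so acts nontrivially.
\medskip

\noindent{\bf Example 3.} Let $p=2$. Take a curve $B$ of genus $2$, an elliptic
curve $E$, a function $\alpha$ on $B$, and a function $w$ on $E$ with polar
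divisor $2o$. Assume one of the following:
\begin{itemize}
\item[a)] $d\alpha/\alpha$ is regular and nonzero, and $w$ has simple zeros;
set $\varphi=\alpha w$;
\item[b)] $d\alpha$ is regular and nonzero, and $E$ is ordinary; set
$\varphi=\alpha+w$.
\end{itemize}
Let $X$ be the minimal resolution of the normalization of $B\times E$ in the
extension $z^2=\varphi$. In the notation of Lemma \ref{double} below, $\LL$ is
numerically equivalent to $B\times\{o\}$. So $c_2(\Omega^1\otimes\LL^2)=4$, all
the $k_i$ equal $1$, and $X$ is minimal with $K^2=8$, $\chi=1$, $q=3$.

In case a), $\LL$ is twisted by the nontrivial class
$\frac12\operatorname{div}\alpha$, so $H^1(\LL^{-1})=0$. In case b), the
coboundary $H^1(\LL^{-1})\to H^2(\OO_{B\times E})$ is the product with the
nonzero class in $H^1(\OO_B)$ defined by $d\alpha$, and it is bijective. In
both cases $p_g=h^1(\OO_X)=3$.
\medskip

\noindent{\bf Example 4.} Let $f\colon X\to B$ be a relatively minimal
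fibration over a curve of genus $b\ge 3$, whose general fibre $F$ is rational
of arithmetic genus $2$. Assume that $W:=f_*\omega_{X/B}$ has degree $2-b$. Then
\[
\chi=1,\qquad q=b,\qquad p_g=h^1(\OO_X)=b+h^0(W^\vee).
\]
All rational curves are vertical and $K-F$ is effective, so $X$ is minimal of
general type. We construct such fibrations for $p=2,3,5$. The singularities
that appear are rational double points and {\em quadruple points}, namely points
$y^2=g$ with $g$ of order $4$ or $5$ which become at worst rational after
blowing up the base once and normalizing. A $2$-form is regular on the
resolution iff it vanishes at the quadruple points.

a) Let $p=2$ or $5$ (cf. \cite{Ra}, \cite[\S4]{GSZ}). Take $t\in k(B)$ with
$\operatorname{div}(dt)=Z+10D$, where $Z\ge0$, and consider $y^2=x^5+t$. Let
$s$ be a parameter at a point where $D$ and $Z$ have multiplicities $m$ and
$n-1$. Then $t=c^p+s^{10m}t_1$ with $t_1$ of order $n$. After translating $x$
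or $y$ and rescaling them by $s^{2m}$ and $s^{5m}$, the equation becomes
$y^2=x^5+t_1$. This is smooth for $n=1$, has an $A_4$ point for $n=2$, and has
a quadruple point for $n=4,5$. Suppose that only these values occur, and let
$P$ be the sum of the points with $n\ge 4$. The forms $\nu$ and $x\nu$, where
$\nu=dx/y$ for $p=5$ and $\nu=dy/x^4$ for $p=2$, give
\[
0\to\OO_B(-3D-P)\to W\to\OO_B(-D)\to 0 .
\]
On the curves $v^2+v=t^{13}$ $(p=2)$ and $v^5-v=t^4$ $(p=5)$ we can take $Z=0$
and $\deg D=1$. This gives $\chi=1$ and $q=6$.

For $q=3$ and $p=2$, take the curve $v^2+v=t_0^7$, on which
$\operatorname{div}(dt_0)=4P$. For $p=5$ take the Klein quartic. An
automorphism of order $7$ acts on its regular forms with exponents $1,2,4$. The
Cartier operator divides exponents by $5$, which is not a square modulo $7$, so
it vanishes. Hence a flex tangent gives a form $dt_0$ with divisor $3P+P'$,
$P'\neq P$. In both cases let $D$ have order $10/p$ in $\Pic^0(B)$, and set
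$t=t_0h^p$ with $\operatorname{div}h=(10/p)D$. Since $(10/p)P$ is not
equivalent to a multiple of another point, $h^0(D)=h^0(3D+P)=0$. So $p_g=q=3$.

b) Let $p=3$. The form $\tau=u\,du/v$ on the curve $v^2=u^5+u^4-1$ is fixed by
the Cartier operator, so $\tau=d\alpha/\alpha$. The substitution
$u=z^2/(z^2+1)$ gives a hyperelliptic curve $B'$ of genus $5$ with the free
involution $(z,v)\mapsto(-z,-v)$. Let $\pi\colon B'\to B$ be the quotient. On
$B'$ the form $\tau$ is anti-invariant with divisor $\pi^*(3P+P')$, where $P$
and $P'$ correspond to $z=0$ and $z=\infty$. Choose a Weierstrass point $Q$ of
$B'$ and set $\beta=\alpha^2(1-z(Q)/z)^3$. Then
$\operatorname{div}\beta=6D-3\pi^*P$ with $\deg D=1$.

Let $\mathcal E=\pi_*\OO(D)$ and let $\epsilon\in\Pic^0(B)$ be $2$-torsion. The
equation
\[
y^2=\operatorname{Tr}_{B'/B}(\beta x^6),\qquad x\in\mathcal E,\quad
y\in\epsilon(2P),
\]
defines a double cover of the bundle of lines in $\mathcal E$. \'Etale locally
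on $B$ it reads $y^2=s^e(\beta_1x_1^6+\beta_2x_2^6)$. Here $e=1$ at $P$ and
$e=0$ elsewhere, and the $\beta_i$ are units with
$d\log(\beta_1/\beta_2)=\pm\tau$. So the general fibre has two cusps. The
singularities of the surface are two $A_2$ points over $P'$ and two quadruple
points $y^2=s(\xi^3-s^4)$ over $P$. Therefore
$W=\mathcal E^\vee\otimes\det\mathcal E^\vee\otimes\epsilon(P)$ has degree
$-1$, and $W^\vee=\pi_*M$ with $\deg M=1$. Varying $\epsilon$ we get $32$ line
bundles $M$ with the same square. At most $12$ of them are effective, so we can
arrange $p_g=q=3$.
\medskip

Our result is the following.
\begin{thm}\label{main}
Let $X$ be a smooth minimal surface of general type with $\chi=1$ and $q\ge3$
over an algebraically closed field of characteristic $p>0$. Then exactly one of
the following holds:
\begin{itemize}
\item[i)] $q=3$, $K^2=6$ and $X$ is as in Example 1;
\item[ii)] $q=3$, $K^2=8$ and $X$ is as in Example 2 or, if $p=2$, possibly as
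in Example 3;
\item[iii)] $q=4$, $K^2=8$ and $X$ is a product of two curves of genus $2$;
\item[iv)] $p\in\{2,3,5\}$, $q\le 6$, $6q-4\le K^2\le 4q+8$ and $X$ has a
fibration as in Example 4.
\end{itemize}
\end{thm}

We record two consequences before giving the proof.
\begin{cor}
Examples 1 and 2 are the only minimal surfaces of general type with $p_g=q=3$
over $k$ if and only if $p\ge 7$.
\end{cor}
\begin{proof}
Such a surface has $\chi=4-h^1(\OO_X)\le 1$, hence $\chi=1$ by \cite{GSZ}. For
$p\ge 7$ apply Theorem \ref{main}. For $p\le 5$ use Example 4.
\end{proof}

\begin{cor}
Let $X$ be as in Assumption \ref{assu}. If $p\ge7$, or if $X$ is not uniruled,
then $q\le 4$ and the Picard scheme of $X$ is reduced.
\end{cor}
\begin{proof}
In cases i)--iii) we have $h^1(\OO_X)=q$.
\end{proof}

We begin the proof of Theorem \ref{main} with the surfaces that have an
irrational pencil of genus $>1$. We need two lemmas. The first is the canonical
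resolution of an inseparable double cover (cf. \cite{Li}).

\begin{lem}\label{double}
Let $p=2$, let $S$ be a smooth projective surface, and let $S^*$ be its
normalization in a quadratic extension $k(S)(\sqrt\varphi)$. Set
$\LL^{-1}=\OO_{S^*}/\OO_S$. Then the saturated subsheaf of $\Omega^1_S$ spanned
by $d\varphi$ is isomorphic to $\LL^{-2}$.

Blow up repeatedly the zeros of the resulting section of
$\Omega^1\otimes\LL^2$, saturating each time. The section vanishes to an even
order $2k_i$ on the $i$-th exceptional curve $E_i$, and the process ends with a
smooth double cover $\tilde S$. The class $K_{\tilde S}$ is the pull-back of
$K_S+\LL-\sum(k_i-1)E_i$, and
\begin{gather*}
\chi(\OO_{\tilde S})=2\chi(\OO_S)+\tfrac12\LL(\LL+K_S)-\sum\tfrac12k_i(k_i-1),\\
c_2(\Omega^1_S\otimes\LL^2)=\sum(4k_i^2-2k_i-1).
\end{gather*}
\end{lem}
\begin{proof}
The cover is flat, with local equations $z_j^2=\varphi_j$, and it is singular
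exactly where $d\varphi_j=0$. By normality these zeros are isolated. The
$d\varphi_j$ glue to a map $\LL^{-2}\to\Omega^1_S$, which proves the first
statement. Applied to a blow-up, that statement shows that the order is even
and that $\LL$ is replaced by $\LL-k_iE_i$. So the number
$c_2(\Omega^1\otimes\LL^2)$ of zeros drops by $4k_i^2-2k_i-1>0$. The rest
follows from the formulas for flat double covers.
\end{proof}

The second lemma is obtained by Xiao's method \cite{Xi}. Similar inequalities
for singular general fibres are proved in \cite{GSZ}.

\begin{lem}\label{slope}
Let $f\colon X\to B$ be a fibration whose general fibre $F$ has arithmetic
genus $g$. Set $e=2g-2$, and set $\delta=1$ if $F$ is rational, $\delta=2$
otherwise. Then
\[
\deg f_*\omega_X\le\Big(\frac12-\frac{\delta(g-2)}{e^2}\Big)K^2 .
\]
\end{lem}
\begin{proof}
After pulling back by an iterate $\phi$ of the Frobenius of $B$, the
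Harder--Narasimhan factors of $f_*\omega_X$ are strongly semistable
(\cite{La}, Theorem 2.7). We work on a suitable resolution of the base change
of $X$, and we divide all degrees and intersection numbers by $\deg\phi$. Let
$\mu_1\ge\dots\ge\mu_g$ be the slopes, counted with multiplicity, with the
negative ones replaced by $0$. Set $\mu_{g+1}=0$.

If $\mu_i>0$, the first step of the filtration of rank $\ge i$ generates a line
bundle $K-Z_i$. If $\mu_i=0$, set $Z_i=0$. The effective divisors $Z_i$
decrease, and $N_i:=K-Z_i-\mu_iF$ is nef. With $d_i=N_iF$ it follows that
\[
N_j^2-N_i^2\ge(d_i+d_j)(\mu_i-\mu_j)\qquad\text{for } i<j .
\]
We have $d_2\ge\delta$, and $d_g=d_{g+1}=e$ because $\omega_F$ is globally
generated. Put $u=\mu_1+\mu_g$. The indices $1,g,g+1$ give $K^2\ge eu$, which
settles $g=2$. For $g\ge3$ the indices $1,2,g,g+1$ give
$K^2\ge\delta u+e\mu_2$. Hence
\[
\deg f_*\omega_X\le u+(g-2)\mu_2\le
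\Big(1-\frac{\delta(g-2)}e\Big)\frac{K^2}e+\frac{g-2}eK^2 .\qedhere
\]
\end{proof}

\begin{prop}\label{pencil}
If $X$ has an irrational pencil $f\colon X\to B$ of genus $b>1$, then we are in
case ii), iii) or iv) of Theorem \ref{main}. In particular, $K^2\ge8$.
\end{prop}
\begin{proof}
Let $g$ and $\gamma$ be the arithmetic and geometric genera of a general fibre
$F$, and let $n_y$ be the number of components of the fibre $F_y$. The
Grothendieck--Ogg--Shafarevich formula gives
\[
c_2(X)\ge4(b-1)(\gamma-1)+\sum_y\big(n_y-1+2\gamma-b_1(F_y)\big).
\]
By $(*)$ the sheaf $R^1f_*\Ql$ has no sections with finite support, so
$b_1(F_y)\le2\gamma$. By Noether's formula,
\begin{equation}\label{upper}
K^2\le 12-4(b-1)(\gamma-1),
\end{equation}
and if $\gamma=g$ then equality forces $f$ to be smooth. Next,
$R^1f_*\omega_X$ surjects onto $\omega_B$ with torsion kernel, so
\begin{equation}\label{lower}
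\deg f_*\omega_X\ge 1+(g+1)(b-1).
\end{equation}
Equality holds if $g=2$, as there are then no multiple fibres.

Suppose $\gamma=0$. Then $b=q\ge3$ and $K^2\le4b+8$. By Lemma \ref{slope} and
\eqref{lower}, $g\ge4$ would give $5b-4\le 2b+4$, and $g=3$ would give
$4b-3\le\frac7{16}(4b+8)$. Both are false. So $g=2$, $p\le 5$ and
$6b-4\le K^2\le4b+8$. This is case iv).

Suppose $\gamma>0$, so that $K^2\le12$. Lemma \ref{slope} gives
$\deg f_*\omega_X\le6$, with strict inequality if $g>2$, and
$\deg f_*\omega_X\le9/2$ if $g=3$. By \eqref{lower} we get $b=g=2$ and
$K^2\ge8$. Three cases remain.
\smallskip

\noindent{\em Case 1: $\gamma=2$.} Equality holds in \eqref{upper}, so $f$ is
smooth. It is isotrivial, since the moduli space of curves of genus $2$ is
affine. Thus $X=(C\times F)/G$, where $G\subset\operatorname{Aut}F$ and
$C\to B$ is a connected \'etale $G$-cover, and $q=2+g(F/G)$. If $q=4$, then $G$
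is trivial. Let $q=3$. If $|G|>2$, the Hurwitz formula shows that $F\to F/G$
has a single branch point, which is tame, and that $|G|$ is $3$ or $4$ and
prime to $p$. No abelian cover of this kind exists. So $|G|=2$ and $X$ is as in
Example 2.
\smallskip

\noindent{\em Case 2: $\gamma=1$ and $p=3$.} Let $\K=k(B)$ and let $\K^s$ be
its separable closure. Since $q>b$, the generic fibre dominates a constant
elliptic curve, so the $j$-invariant of its geometric normalization lies in
$k$. The generic fibre has an equation $y^2=\phi(x)$, where the binary sextic
$\phi$ has one triple root and three simple roots. The simple roots are defined
over $\K^s$ and the cross ratio of the four roots lies in $k$. So the cusp is
defined over $\K^s$. This is impossible, since a regular curve is smooth at its
separable points.
\smallskip

\noindent{\em Case 3: $\gamma=1$ and $p=2$.} The Frobenius twist of the generic
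fibre is not regular, so its normalization is a smooth curve $\mathcal E/\K$ of
genus $1$. We have $k(X)=\K(\mathcal E)(\sqrt\varphi)$ for some $\varphi$. As
$\mathcal E$ dominates a constant elliptic curve, its Jacobian is a constant
curve
\[
E:\quad v^2+a_1uv+a_3v=u^3+a_2u^2+a_4u+a_6 .
\]
Let $\omega=du/(a_1u+a_3)$ and let $\partial$ be the dual derivation, so that
$\partial^2=a_1\partial$.

Identify $\mathcal E$ with $E$ over $\K^s$, and choose $s\in\K$ with $ds\ne0$.
Then $d\varphi$ is proportional to a form $\eta=\omega+\psi\,ds$. By Lemma
\ref{double}, the condition $g=2$ says that $\psi$ has degree $2$ on $E$. The
generic fibre fails to be smooth exactly over the poles of $\psi$, so $\psi$
has a single pole $c$. The square of the derivation $\partial_s+\psi\partial$
kills $s$ and $\varphi$, hence it is zero. This means that
\begin{equation}\label{closed}
\partial_s\psi=h\psi,\qquad\text{where } h:=\partial\psi+a_1\psi .
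\end{equation}
Over $\overline\K$ the function $\psi$ is a translate of some $h_1u+h_2$, so
$h=a_3h_1+a_1h_2$ is constant along $E$. Thus both derivatives of $1/\psi$
vanish at $c$. So $1/\psi$ is not a uniformizer, and $c$ is rational over
$\K^s$. Being the image of the cusp, $c$ is rational over $\K$. We may
therefore take $\mathcal E=E_\K$ with $c$ as the origin $o$, and
\[
\eta=\omega+u\theta_1+\theta_2,\qquad \theta_i=h_i\,ds,\quad h_i\in\K,\quad
h_1\ne0 .
\]

We claim that the $\theta_i$ are regular on $B$. Let $\mathfrak p$ be their
least common polar divisor, and apply Lemma \ref{double} to $B\times E$. We have
$\LL^2=\OO(\mathfrak p)\boxtimes\OO(2o)$, so $\deg\mathfrak p=2m$ is even. Since
$\chi=1$,
\[
\sum\tfrac12k_i(k_i-1)=m,\qquad\sum(4k_i^2-2k_i-1)=8m+4 .
\]
Hence $\sum(2k_i-1)=4$. If $m>0$, the $k_i$ must be $1$ and $2$.

Consider, however, a fibre $r=0$ over a point of $\mathfrak p$, and a local
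coordinate $x$ on $E$. The saturated form is $rg_1\,dx+g_2\,dr$, and $g_2$ has
two zeros on the fibre, counted with multiplicity. Blow up one of them by
$r=xr'$. The coefficient of $dr'$ is $xg_2$, of order at most $3$ along the
exceptional curve, so $k_i=1$. After division by $x^2$ the form has the same
shape along $r'=0$, and the multiplicity of the zero has dropped by one. So at
least two of the $k_i$ equal $1$. This proves $m=0$.

By \eqref{closed}, $\partial_sh_i=hh_i$, so $\theta_2/\theta_1$ is a square. It
has degree $\le2$ on $B$, hence it is constant. Adding a constant to $u$, we
may assume that $\theta_2=0$ and $\partial_sh_1=a_3h_1^2$. If $a_3\ne0$, then
$a_3\theta_1=d\alpha/\alpha$ by Cartier's criterion, and
$a_3\eta/u=d\log(\alpha w)$ with $w=u/(a_1u+a_3)$. If $a_3=0$, then $E$ is
ordinary, $a_1\theta_1=d\alpha$, and $a_1\eta/u=d(\alpha+w)$ with $w=1/u$.
Since $\eta$ determines the extension, $X$ is as in Example 3.
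\end{proof}

If $X$ has no irrational pencil of genus $>1$, then $a$ is generically finite.
If moreover $q=3$, the divisor $\Delta:=a_*[X]$ is ample, for otherwise $a(X)$
would be the preimage of a curve generating an abelian surface. As in
\cite{HP}, we set $V^1(X)=\{P\in\hat A\mid h^1(-P)>0\}$. We will use the
following results.

\begin{thm}\label{known}\
\begin{itemize}
\item[i)] Let $S$ be a smooth fibred surface with integral general fibre $F$,
and let $D$ be a nef divisor with $2\le d:=DF\le2p_a(F)-2$. Then
$h^0(D)\le(\frac14+\frac3{4d})D^2+\frac d2+1$.
\item[ii)] Let $\mathcal K$ be a perverse $\Ql$-sheaf on an abelian variety
$A'/\Fp$, defined over a finite field. The continuous characters $\rho$ of
$\pi_1(A')$ with $H^i(\mathcal K\otimes\rho)\ne0$ for some $i\ne0$ lie in
finitely many translates of character groups of quotients $A'/A''$, with $A''$
a nonzero abelian subvariety.
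\item[iii)] In a simple abelian variety that is not supersingular, a proper
closed subset stable under multiplication by $p$ is finite.
\item[iv)] In the moduli space of abelian varieties of dimension $n$ over $k$
with a polarization of any given degree, the locus of $p$-rank $\le f$ has
dimension $n(n-1)/2+f$, for $0\le f\le n$.
\item[v)] The map $a^*\colon H^0(\Omega^1_A)\to H^0(\Omega^1_X)$ is injective.
\item[vi)] Let $S$ be a smooth surface, let $M\subset\Omega^1_S$ be the
saturated line bundle spanned by $d\varphi\ne0$, and let $\pi\colon S\to Y$ be
the finite map to the normal surface with function field $k(S)^p(\varphi)$. Then
$\pi^*K_Y=pK_S-(p-1)M$.
\end{itemize}
\end{thm}
\begin{proof}
These are, in order: Theorem 1.1 of \cite{YZ}, the Vanishing Theorem of
\cite{We}, a special case of the linearity results of \cite{PR}, Theorem 4.1 of
\cite{NO}, the theorem of \cite{Ig}, and the canonical class formula of
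\cite{RS}.
\end{proof}

The next proposition replaces Hacon's characterization of theta divisors
\cite{Ha}. Its first step is Pardini's covering trick \cite{Pa}, as used in
\cite{Ba} and \cite{YZ}. Here we do not assume $\chi=1$.

\begin{prop}\label{theta}
Let $X$ be a minimal surface of general type with $q\ge3$, $K^2\le7$ and no
irrational pencil of genus $>1$. Then:
\begin{itemize}
\item[i)] $\chi=1$, $q=3$, $K^2\ge6$ and $V^1(X)\ne\hat A$;
\item[ii)] if $V^1(X)$ is finite, then $K^2=6$;
\item[iii)] if $K^2=6$, then $X$ is as in Example 1.
\end{itemize}
\end{prop}
\begin{proof}
Let $r\ge\chi\ge1$ be the minimum of $h^0(K+P)$ on $\hat A$. For $n$ prime to
$p$, let $X_n\to A$ be the base change of $a$ by multiplication by $n$. Then
$p_g(X_n)\ge rn^{2q}$. Pull back to $X_n$ a general pencil in a fixed very
ample system on $A$. Its general member is irreducible by Bertini's theorem,
and reduced because $da\ne0$. Its canonical degree is a constant times
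$n^{2q-2}$. Blow up the base points, apply Theorem \ref{known}, i) to the
pull-back of $K_{X_n}$, and let $n\to\infty$. We get $K^2\ge4r$. Hence
$r=\chi=1$ and $V^1(X)\ne\hat A$.

Let $\Po$ be the Poincar\'e bundle on $X\times\hat A$, let
$c=c_1(\Po)\in H^1\otimes H^1$, and let $\pi$ be the projection to $\hat A$.
Set $\RR^i=R^i\pi_*(\omega_X\otimes\Po)$. The sheaf $\RR^0$ is reflexive of
rank $1$, so $\RR^0=\OO(-L)$. The sheaf $\RR^1$ is torsion, with first Chern
class $T\ge0$. By duality, $\RR^2$ is the structure sheaf of the subscheme over
which $\Po$ is trivial, which is the reduced origin.
Grothendieck--Riemann--Roch gives
\begin{equation}\label{grr}
e^{-L}-\operatorname{ch}\RR^1+[0]=1+\tfrac14\pi_*(Kc^2)+\tfrac1{24}\pi_*(c^4).
\end{equation}

Evaluation gives an effective divisor $\mathcal Y$ on $X\times\hat A$ of class
$K+c+L$. So $\Po_x(L)$ is effective for general $x\in X$. If $L$ were not
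ample, all these bundles would be trivial on a fixed nonzero abelian subvariety
of $\hat A$, and $a(X)$ would not generate $A$. So $L$ is ample.

Choose $\psi\colon A\to\hat A$ with $\phi_L\circ\psi=n>0$, and set
$H=n^{-2}a^*\psi^*L$. The class $\Lambda:=H+c+L$ is $n^{-2}$ times the pull-back
of $L$ by the map $(x,P)\mapsto\psi a(x)+nP$. Hence $\Lambda$ is nef and
$\Lambda^{q+1}=0$. The K\"unneth component of degree $(2,2q)$ of this equation
is $qc^2L^{q-1}=-2HL^q$. Multiplying the part of codimension one of \eqref{grr}
by $L^{q-1}$, we get
\begin{equation}\label{KH}
KH=2q\,\big(1+TL^{q-1}/L^q\big).
\end{equation}
Since $\mathcal Y=(K-H)+\Lambda$, every nef class $N$ on $X$ satisfies
\begin{equation}\label{psef}
0\le\mathcal Y N\Lambda^q=\big((K-H)N\big)\,L^q .
\end{equation}
Thus $7\ge K^2\ge KH\ge2q$, which proves i).

Now let $T=0$, and let $Z$ be the effective $1$-cycle of $\RR^1$. The equation
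$\Lambda^4L=0$ reads $c^4L+12Hc^2L^2+6H^2L^3=0$, so $c^4L=2H^2L^3$. The part of
codimension two of \eqref{grr} then gives
\begin{equation}\label{LZ}
12\,LZ=(6-H^2)L^3 .
\end{equation}
If $V^1(X)$ is finite, then $T=Z=0$ and $KH=H^2=6$. The index theorem gives ii).

Finally, let $K^2=6$. Then $KH=6$ and $T=0$ by \eqref{KH}. The map $a$ factors
through the canonical model, so $K-\varepsilon H$ is nef for small
$\varepsilon>0$. Applying \eqref{psef} to this class and to $H$, we find
$H^2=6$. By \eqref{LZ}, $\RR^1$ has finite length, and \eqref{grr} gives
$L^3/6+\operatorname{length}\RR^1=1$. So $L$ is principal, and $H=a^*\Theta$
for a principal polarization $\Theta$ of $A$. From $\Theta^2\Delta=6$ and
$(\Theta^2\Delta)^3\ge(\Theta^3)^2\Delta^3$ we see that $\Delta$ is principal
too. Hence $a$ is birational onto an irreducible theta divisor. By \cite{OU},
this is the theta divisor of a smooth curve of genus $3$, and iii) follows.
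\end{proof}

The bound $K^2\le7$ comes from topology. For $q\ge4$ we use the following
$\ell$-adic version of a vector bundle argument of Lazarsfeld and Popa
\cite{LP}.

\begin{prop}\label{euler}
If $k=\Fp$ and $X$ has no irrational pencil of genus $>1$, then
$c_2(X)\ge2q-2$.
\end{prop}
\begin{proof}
Write $H^i=H^i(X,\Ql)$. We claim that $v\cup w\ne0$ for independent
$v,w\in H^1$. Otherwise the classes $[v]$ for which this fails form a nonempty
closed subset of $\pp(H^1)$, stable under Frobenius. By Borel's fixed point
theorem we may take $v$ to be an eigenvector of a power of Frobenius.

Consider the character $\exp(tv)$ with values in $\Ql[t]/(t^n)$, and give $t$
weight $-1$. The $t$-adic filtration yields a Frobenius equivariant spectral
sequence for its cohomology, with $E_1=\bigoplus H^it^j$ and
$d_1=tv\,\cup$. Since $H^i$ is pure of weight $i$, the higher differentials
vanish. So the first cohomology group has dimension $\ge n$, for all $n$. The
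cohomology of characters of $T_\ell A$ is computed by a perfect complex over
$\Z_\ell[[T_\ell A]]$. Substituting $\exp(tv)$ we get a complex of convergent
power series, and we have just seen that its first cohomology has positive
rank. Hence $H^1(X,\exp(tv))\ne0$ for all small $t\in\Ql$.

Let $A'$ be a quotient of $A$ of least dimension from which $v$ is pulled back.
If $\dim A'\ge2$, then $X\to A'$ is generically finite, so the direct image of
$\Ql[2]$ is perverse. By Theorem \ref{known}, ii), some $\exp((t-t')v)$ with
$t\ne t'$ comes from a smaller quotient. Then so does $v$, a contradiction.

So $v$ comes from an irrational pencil of genus $1$, with general fibre $F$.
The class of $F$ is a multiple of $v$, hence $F\cup w=0$. The cup product of
the normalization of $F$ is nondegenerate on the image of $H^1$, because that
image corresponds to an abelian subvariety of the Jacobian. Thus $w|_F=0$, and
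by $(*)$ the class $w$ comes from the base. But then $v\cup w$ is a nonzero
multiple of $F$. The claim is proved.

By the claim and Poincar\'e duality, the cup product complex
\[
0\to H^0(-2)\to H^1(-1)\to H^2\otimes\OO\to H^3(1)\to H^4(2)\to0
\]
on $\pp(H^1)=\pp^{2q-1}$ is fibrewise exact except in the middle. Its
cohomology is a vector bundle of rank $c_2(X)$ with Chern polynomial
$(1-4h^2)(1-h^2)^{-2q}$. The coefficient of $h^{2q-2}$ is
$\binom{3q-3}{q-2}\frac{2-q}{q-1}\ne0$, so the rank is at least $2q-2$.
\end{proof}

Suppose now that $q=3$ and that there is no irrational pencil of genus $>1$. By
hard Lefschetz for $\Delta$, the map $a^*\colon H^2(A,\Ql)\to H^2(X,\Ql)$ is
injective. Therefore
\begin{equation}\label{seven}
K^2=22-b_2(X)\le7 .
\end{equation}

It remains to exclude equality, so assume $q=3$ and $K^2=7$. By Proposition
\ref{pencil} there is no irrational pencil of genus $>1$, and
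$H^2(X,\Ql)=a^*H^2(A,\Ql)$. Hence $a$ contracts no curve. In particular, $X$
contains no rational curves and $K$ is ample. We will often use that every
divisor $D$ satisfies $7D^2\le(KD)^2$ and $D^2\equiv KD\bmod 2$.

Let $F$ be the general member of an irreducible pencil, possibly with base
points. If the base is elliptic, then $KF\ge2$. If it is rational, then
$p_a(F)\ge3$ by $(*)$, so $KF\ge3$. Consequently:
\begin{itemize}
\item[$(**)$] the polar divisor of a nonconstant function has canonical degree
$\ge3$, and a net composed with a pencil has canonical degree $\ge6$.
\end{itemize}
Set $V=a^*H^0(\Omega^1_A)$. This is a $3$-dimensional space of closed forms,
stable under the Cartier operator $\mathcal C$.

\begin{lem}\label{wedge}
If $q=3$ and $K^2=7$, then $\bigwedge^2V\to H^0(K)$ is injective. In
particular, $a$ is separable.
\end{lem}
\begin{proof}
Otherwise there are nonzero $\omega_0,\omega_1\in V$ with $\omega_1=t\omega_0$
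and $t$ nonconstant. Then $dt\wedge\omega_0=0$. If $t=u^p$ and
$\mathcal C\omega_0\ne0$, we replace the two forms by $\mathcal C\omega_0$ and
$\mathcal C\omega_1=u\,\mathcal C\omega_0$. So we may assume that $dt\ne0$ or
$\mathcal C\omega_0=0$. In either case $\omega_0$ is proportional to an exact
form. Let $M$ and $\pi\colon X\to Y$ be as in Theorem \ref{known}, vi), and
write $N=K-M$.

The surface $Y$ contains no rational curves, so its minimal resolution $Y'$ is
a minimal surface. Since $\pi$ is purely inseparable, $Y'$ has $q=3$ and no
irrational pencil of genus $>1$. By the classification of surfaces it is of
general type, and Proposition \ref{theta} gives $K_Y^2\ge K_{Y'}^2\ge6$. So
\[
(K+(p-1)N)^2\ge6p .
\]
By the index theorem, $K\pi^*K_Y\ge\sqrt{42p}>7$, so $KN>0$. If $KN\le2$, then
$N^2\le0$ and the left side is at most $4p+3<6p$. Hence $KM\le4$.

The polar divisor of $t$ is contained in a member of $|M|$. By $(**)$, $t$ is
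not a $p$-th power, so $dt$ spans $M$. Resolve the base points of $t$ by
$\sigma\colon\tilde X\to X$. Let $f\colon\tilde X\to B$ be the Stein
factorization, with $B$ of genus $b\le1$ and general fibre $\tilde F$. The
curve $F=\sigma(\tilde F)$ satisfies $KF\le4-2b$. Let
$\tilde M\supset\sigma^*M$ be the saturated subsheaf of $\Omega^1_{\tilde X}$
spanned by $dt$.

Suppose that $\tilde F$ is smooth. Then $0=\tilde M\tilde F\ge MF\ge F^2$, so
$\tilde X=X$, and $\omega_0,\omega_1$ are pull-backs of rational forms on $B$.
Since $b\le1$, one of these has a pole. The fibre over it has no reduced
component, so its support $G$ has $KG\le2-b$ and $G^2\le0$. Thus $p_a(G)<3-b$,
against $(*)$.

So $\tilde F$ is singular and $p_a(\tilde F)\ge4-b$. This forces $b=0$, $KF=4$,
$F^2=2$, $M=F$ and $p_a(\tilde F)=4$. Apply Theorem \ref{known}, vi) to
$\tilde X$. The map $f$ factors through the quotient, and the general fibre
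$F'$ of the quotient has geometric genus $3$. So
\[
4p\le p\,(2p_a(F')-2)=6p-(p-1)\tilde M\tilde F .
\]
At the last centre of $\sigma$ the pencil is given by $y/x$ in local
coordinates. The form $x\,dy-y\,dx$ vanishes doubly on the exceptional curve,
so $\tilde M\tilde F\ge MF+2=4$. Hence $p=2$. But then $M$ is divisible by $2$
by Lemma \ref{double}, contradicting $M^2=2$.
\end{proof}

\begin{lem}\label{normal}
If $q=3$ and $K^2=7$, then the normal sheaf $\NN=a^*T_A/T_X$ has $h^1(\NN)=5$.
\end{lem}
\begin{proof}
By Riemann--Roch, $\chi(T_X)=4$ and $\chi(\NN)=-1$. Write $K=M+Z$, where $Z$ is
the fixed part of the net $\bigwedge^2V$. Let $\NN_0$ be the torsion of $\NN$.
The minors of $da$ identify $\NN/\NN_0$ with $\mathcal I(M)$, where
$\mathcal I$ is the base ideal of the moving part. If $l$ is its colength, then
\begin{equation}\label{tors}
\chi(\NN_0)=l+\tfrac12MZ-2 .
\end{equation}
We first show that $Z=0$.

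Suppose $KZ=1$. Then $Z$ is a smooth elliptic curve with $Z^2=-1$ and $MZ=2$.
Let $T'$ be the kernel of $\OO_X^3\to\mathcal I(M)$. It is locally free, and the
determinant of $T_X\to T'$ vanishes simply along $Z$. So $\NN_0=T'/T_X$ is a
line bundle on $Z$, of degree $l-1$. The kernel of $T_X|_Z\to T'|_Z$ is
$\NN_0(-Z)$, of degree $l$. Since $T_X|_Z$ is an extension of line bundles of
degrees $0$ and $-1$, we get $l=0$. Then $T'$ is a subbundle of $\OO_X^3$, and
the image of $T_X|_Z$ is a subbundle of $\OO_Z^3$ of rank $1$ and degree $-1$.
This is impossible on an elliptic curve.

Suppose $KZ\ge2$. Then $KM\le5$ and $M^2\le3$. By $(**)$ the net defines a
dominant map $X\dashrightarrow\pp^2$, of degree $2$ or $3$.

If the degree is $3$, then $M^2=3$, $KM=5$ and there are no base points. Any
sum $\Gamma$ of contracted curves satisfies $(K+\Gamma)^2\le25/3$. So at most
one curve is contracted, and it is elliptic with self-intersection $-1$. The
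Stein factorization $X^*$ is thus a Gorenstein triple plane with
$(K^2,\chi)=(7,1)$ or $(8,2)$. By \cite{CE}, $X^*$ is a divisor of class
$3\xi-c_1$ in the projectivization of a rank $2$ bundle with Chern classes
$c_1,c_2$, and the tautological class $\xi$ restricts to $K_{X^*/\pp^2}$. Hence
$2c_1=(K+3M)M=14$, $K_{X^*}^2=41-3c_2$ and $\chi(\OO_{X^*})=17-c_2$. So
$K^2_{X^*}=3\chi(\OO_{X^*})-10$, which is false.

If the degree is $2$, then either $(M^2,KM)=(2,4)$ and there is no base point,
or $(M^2,KM)=(3,5)$ and there is one simple base point. Blow it up, if present,
to get a morphism $X'\to\pp^2$, and let $M'$ be the pull-back of a line. The
Stein factorization is a flat double plane with dualizing sheaf $\OO(e)$, where
$2e=K_{X'}M'$ is $4$ or $6$. So $eM'=K_{X'}+D$, with $D$ supported on the
contracted curves and $K_{X'}D=1$ or $12$. The class $K_{X'}$ is positive on
each contracted curve. By negative definiteness, $D$ is effective and contains
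all of them, so there are at most $12$.

On the other hand, the map is separable, since $X$ is not unirational. The
covering involution $\iota$ acts as $-1$ on $H^1(X,\Ql)$, hence trivially on
$H^2(X,\Ql)=\bigwedge^2H^1$. So $b_2(X'/\iota)\ge15$, and the birational
morphism $X'/\iota\to\pp^2$ contracts at least $14$ curves. This contradiction
proves $Z=0$.

Now $\NN=\mathcal I(K)$, and $l=2$ by \eqref{tors}. After two blow-ups
$X'\to X$, the sections of $\NN$ give a free linear system with
self-intersection $5$. If $h^0(\NN)\ge4$, we obtain a birational morphism $g$
from $X'$ onto a quintic $S\subset\pp^3$. Since $p_g(X)\ge4$, the subsheaf
$g_*\omega_{X'}\subset\omega_S=\OO_S(1)$ contains all the global sections, so it
equals $\omega_S$. Grauert--Riemenschneider vanishing holds for surfaces, and
we get the contradiction $\chi=\chi(\omega_S)=5$. Hence $h^0(\NN)=3$. Since
$h^2(\NN)=1$ and $\chi(\NN)=-1$, the lemma follows.
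\end{proof}

\begin{prop}\label{noseven}
No surface satisfying Assumption \ref{assu} has $q=3$ and $K^2=7$.
\end{prop}
\begin{proof}
Let $X$ be such a surface. Assume first that $A$ is simple and not
supersingular. We claim that the proper closed subset $V^1(X)\cup-V^1(X)$ of
$\hat A$ is stable under multiplication by $p$. Indeed, let $h^1(P)>0$ and
$h^1(pP)=0$. Twist by $P$ the Frobenius sequence
\[
0\to\OO_X\to \mathrm{Fr}_*\OO_X\stackrel{d}{\longrightarrow}
\mathrm{Fr}_*\Omega^1_X .
\]
We obtain a nonzero $\eta\in H^0(\Omega^1_X(pP))$. By Lemma \ref{wedge}, the
space $\eta\wedge V$ has dimension $\ge2$. So $h^2(-pP)\ge2$, and $h^1(-pP)>0$
because $\chi=1$. This proves the claim. By Theorem \ref{known}, iii), $V^1(X)$
is finite, contradicting Proposition \ref{theta}, ii).

In general we deform $X$. The unpolarized deformation ring of $A$ is
$R_0=W(k)[[t_1,\dots,t_9]]$. Consider the deformations of the pair $(X,a)$,
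with target the universal deformation of $A$. Their tangent space relative to
$R_0$ is $H^0(\NN)$, and their obstructions lie in $H^1(\NN)$. By Lemma
\ref{normal}, the hull is the quotient of a power series ring over $R_0$ by five
elements. Set the extra variables equal to zero and choose an irreducible
component. We obtain a formal deformation $\mathcal X\to\mathcal A$ of $a$ over
a domain $R$, which is a quotient of $R_0$ of dimension $\ge5$.

This deformation is algebraic, because the canonical bundle is ample on
$\mathcal X$ and the determinant of the direct image of $\OO_{\mathcal X}$
lifts $\Delta$ to $\mathcal A$. Let $X'\to A'$ be the geometric generic fibre.
Then $K_{X'}$ is ample, $X'$ has $\chi=1$, $q=3$, $K^2=7$, and $A'$ is isogenous
to its Albanese variety. By \cite{HP}, Theorem 2.2, there is no such surface in
characteristic $0$. So $pR=0$.

Since $R$ is a quotient of $R_0$, the moduli point of the polarized variety
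$A'$ has transcendence degree $\ge5$ over $k$. By Theorem \ref{known}, iv), $A'$
has $p$-rank $\ge2$. Suppose that $A'$ is not simple. Then it is the quotient
by a finite subgroup scheme of a product $E\times S$ of an elliptic curve and
an abelian surface. This product is defined over an algebraically closed field
$k'$ of transcendence degree $\le4$ over $k$. The local-local part of its
$p$-divisible group has dimension $\le1$, so all its finite subgroup schemes are
defined over $k'$. Then $A'$ and its polarization are defined over $k'$, a
contradiction. So $A'$ is simple and not supersingular, and the first part of
the proof applies to $X'$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
The four cases are distinguished by $q$ and $K^2$. By Proposition \ref{pencil}
we may assume that $X$ has no irrational pencil of genus $>1$.

If $q=3$, then $K^2\le6$ by \eqref{seven} and Proposition \ref{noseven}. By
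Proposition \ref{theta}, $X$ is as in Example 1.

Suppose $q\ge4$. Spread $X$ out and specialize it to a minimal surface of
general type $X_0$ over $\Fp$, with the same $\chi$ and $q$ and with generically
finite Albanese map. If $X_0$ has no irrational pencil of genus $>1$, then
$K^2_{X_0}\le6$ by Proposition \ref{euler}, contradicting Proposition
\ref{theta}, i). So, by Proposition \ref{pencil}, $X_0$ is a product
$C_1\times C_2$ of curves of genus $2$. Since
$H^1(T_{X_0})=H^1(T_{C_1})\oplus H^1(T_{C_2})$ and curves are unobstructed,
every deformation of $X_0$ is a product. Then $X$ is a product of curves of
genus $2$, contrary to our assumption.
\end{proof}

\end{document}
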